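\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bt}{\mathbf t}
\newcommand{\Ap}{\operatorname{Ap}}

\title{The Poincar\'e series of completely symmetric curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(C,o)$ be a reduced curve singularity with $r$ branches, such that every union of branches is Gorenstein. Its semigroup of values is a completely symmetric good semigroup. Delgado asked whether such semigroups are determined by their Poincar\'e series, as they are for plane curves by Yamamoto's theorem, and he proved this for $r\leq 3$.

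We prove it for $r=5$, and for every $r\geq 6$ provided that no four branches have intersection numbers satisfying one special relation. For $r=4$ we prove it outside an explicit arithmetic family, and we show that the series together with the semigroups of the branches always suffices. In particular, Yamamoto's theorem extends, for all $r$, to curves with principal branches on any Gorenstein surface singularity whose resolution graph is a tree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $(C,o)$ be a reduced complex curve singularity with branches $C_1,\dots,C_r$. The valuations of the branches define the semigroup of values $S\subset\Z^r_{\geq 0}$ and the Poincar\'e series $P_S(t_1,\dots,t_r)$. For a plane curve with $r\geq2$ the series is the Alexander polynomial of the link \cite{CDG}, and by Yamamoto \cite{Y} it determines $S$. For arbitrary curves it contains less information than $S$.

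Delgado \cite{D} recently isolated a class in which the theory of plane curves largely survives. A good semigroup is {\it completely symmetric} if all its coordinate projections are symmetric. For the semigroup of a curve this means that every union of branches is Gorenstein \cite{D88}. Such a semigroup has `intersection numbers' $\xi_{ij}\geq 1$, and $P_S$ satisfies the analogue of the formula of Torres \cite{T}.

We say that $S$ is {\it determined by its Poincar\'e series} if every completely symmetric $S'\subset \Z_{\geq0}^r$ with $P_{S'}=P_S$ equals $S$. Delgado proved that $P_S$ and the numbers $\xi_{ij}$ together determine $S$, and that $P_S$ alone does so when $r\leq 3$. He posed the case of arbitrary $r$ as an open problem.

\subsection{}
To four distinct indices $i,j,k,l$ we attach the three {\it products}
$$\xi_{ij}\xi_{kl},\qquad \xi_{ik}\xi_{jl},\qquad \xi_{il}\xi_{jk}.$$
The quadruple is called {\it generic} if they are distinct, and {\it tied} otherwise. A tied quadruple is {\it tree-like} if the two smallest products are equal. Otherwise it is {\it inverted}: two products are equal and the third is strictly smaller.

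\begin{theorem}\label{th:main}
A completely symmetric good semigroup $S\subset \Z^r_{\geq 0}$ is determined by its Poincar\'e series in each of the following cases.

(a) $r\geq 5$ and no quadruple is inverted.

(b) $r=5$.

(c) $r=4$ and the three products are not exceptional. Here `exceptional' means that they are distinct, they do not form a geometric progression, and yet for every prime $p$ their $p$--adic valuations form an arithmetic progression in some order.

Moreover, for $r=4$ at most two completely symmetric semigroups have the same Poincar\'e series, and $P_S$ together with the semigroups of the four branches always determines $S$.
\end{theorem}

This is not a complete solution of Delgado's problem. Two cases remain open: $r=4$ with exceptional products, and $r\geq 6$ with an inverted quadruple.

\subsection{}
For plane curves every quadruple is tree-like, by a theorem of P\l oski \cite{Pl}. Garc\'ia Barroso, Gonz\'alez P\'erez and Popescu-Pampu \cite{GGP} extended this to the intersection numbers of branches on any normal surface singularity whose good resolution graph is a tree.

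If the surface $(X,o)$ is Gorenstein and each $C_i$ has a principal ideal $(f_i)$, then every union of branches is Gorenstein, and $\xi_{ij}=\dim_\C \mathcal O_{X,o}/(f_i,f_j)$ is the intersection number of $C_i$ and $C_j$. Hence Theorem \ref{th:main}, together with \cite{D} for $r\leq 3$, gives the following.

\begin{corollary}
Let $(X,o)$ be a Gorenstein normal surface singularity whose resolution graph is a tree, for example one with rational homology sphere link. Let $(C,o)\subset (X,o)$ be a reduced curve with any number of branches, all of them principal. Then its semigroup of values is determined by its Poincar\'e series.
\end{corollary}

The competing semigroup $S'$ is not required to come from $(X,o)$, or from a curve at all.

\subsection{}
The proof uses no product decomposition of $P_S$. Its main tool is the lowest homogeneous part of $P_S$ at $(1,\dots,1)$, which is a sum over spanning trees. For the Alexander and Conway polynomials of links, formulae of this type are classical \cite{Hos,Har,Hoste}.

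For $r\geq 4$ this polynomial does not always determine the $\xi_{ij}$. We remove the ambiguity using the vanishing of $P_S$ at roots of unity of prime power order and, in one case, the additive structure of $S$.

Section 2 contains the preliminaries, and section 3 studies the tree polynomial. Part (a) of Theorem \ref{th:main} is proved in section 4, and the remaining statements in section 5.

\section{Completely symmetric semigroups}

\subsection{Definitions and the projection formula}
Set $I=\{1,\dots,r\}$, let $\{E_i\}_i$ be the standard basis of $\Z^r$, and write $E_K=\sum_{i\in K}E_i$. A (local) {\it good semigroup} \cite{BDF,D} is a submonoid $S\subset\Z^r_{\geq 0}$ with the following properties:
\begin{itemize}
\item it is closed under coordinatewise minima and contains a translate of $\Z^r_{\geq0}$;
\item its nonzero elements have no zero coordinate;
\item if $\alpha,\beta\in S$ and $\alpha_i=\beta_i$, then some $\gamma\in S$ satisfies $\gamma_i>\alpha_i$ and $\gamma_j\geq\min\{\alpha_j,\beta_j\}$ for all $j$, with equality whenever $\alpha_j\neq\beta_j$.
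\end{itemize}
Let $\mathbf c$ be the least vector with $\mathbf c+\Z^r_{\geq 0}\subset S$. Let $\Delta(\alpha)$ be the set of those $s\in S$ which agree with $\alpha$ in one coordinate and exceed it in all the others. Then $S$ is {\it symmetric} if $\alpha\in S$ is equivalent to $\Delta(\mathbf c-E_I-\alpha)=\emptyset$. It is {\it completely symmetric} if its projection $S_K\subset \Z^K$ is symmetric for every nonempty $K\subset I$.

The Hilbert function $h$ of $S$ is given by $h(0)=0$ and the following rule: $h(\alpha+E_i)-h(\alpha)$ is $1$ if some $s\in S$ satisfies $s\geq\alpha$ and $s_i=\alpha_i$, and it is $0$ otherwise. The Poincar\'e series is
$$P_S(\bt)=\sum_{\alpha\geq 0}\ \sum_{K\subset I}(-1)^{|K|-1}h(\alpha+E_K)\,\bt^\alpha .$$
We write $P_K$ for the series of $S_K$. An element $\alpha\in S_{ij}$ is {\it maximal} if no element of $S_{ij}$ agrees with $\alpha$ in one coordinate and exceeds it in the other. The maximal elements form a finite set $M_{ij}$ containing $0$, and $\xi_{ij}:=|M_{ij}|$.

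We use the following facts from \cite{D}.

\begin{theorem}\label{th:D} Let $S$ be completely symmetric.

(a) One has $P_i=\sum_{s\in S_i}t_i^s$ and $P_{ij}=\sum_{\alpha\in M_{ij}}\bt^\alpha$. For $|K|\geq 2$ the series $P_K$ is a polynomial supported in $S_K$.

(b) For $|K|\geq 2$ and $k\in K$,
$$P_K|_{t_k=1}=\Big(1-\prod_{j\in K\setminus k}t_j^{\xi_{jk}}\Big)\cdot P_{K\setminus k}.$$

(c) The series $P_S$ and the numbers $\xi_{ij}$ determine $S$.
\end{theorem}

Part (c) holds because (b) provides all the series $P_K$, and these determine $h$ (for curves see also \cite[Theorem 3.4.3]{GN}).

\subsection{First consequences}
For $0\neq a\in S_i$ let $\Ap(S_i,a)=S_i\setminus(a+S_i)$ be the Ap\'ery set. It contains exactly one element of each residue class modulo $a$. If a sum of two elements of $S_i$ belongs to it, then so do both summands.

\begin{lemma}\label{lem:basic}
(a) One has $\xi_{ij}\in S_i$, and $\alpha\mapsto\alpha_i$ is a bijection from $M_{ij}$ onto $\Ap(S_i,\xi_{ij})$.

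(b) For distinct $i,j,k$ one has $(\xi_{ik},\xi_{jk})\in S_{ij}$.

(c) The rational function $P_i$ has neither a zero nor a pole at any root of unity of order $p^s$, where $p$ is a prime and $s\geq 1$.
\end{lemma}

\begin{proof}
(a) The series $P_{ij}(t,1)=(1-t^{\xi_{ij}})P_i(t)$ has nonnegative coefficients. Hence $\xi_{ij}+S_i\subset S_i$, and this series is the generating function of the Ap\'ery set.

(b) Set $\alpha=(\xi_{ik},\xi_{jk})$. If $\alpha\notin M_{ij}$, then $\bt^\alpha$ has coefficient $-1$ in $(1-\bt^\alpha)P_{ij}=P_{ijk}|_{t_k=1}$. This polynomial is supported in $S_{ij}$.

(c) The integral polynomial $(1-t)P_i(t)$ takes the value $1$ at $t=1$. The cyclotomic polynomial of order $p^s$ takes the value $p$ there, so it is not a factor.
\end{proof}

\subsection{The setting}
From now on $r\geq 4$, and $S$ and $S'$ are completely symmetric with $P_S=P_{S'}$. Objects attached to $S'$ carry a prime. We set
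$$\rho_{ij}:=\xi'_{ij}/\xi_{ij}.$$
By Theorem \ref{th:D}(c), in order to prove $S=S'$ it is enough to show that $\rho\equiv 1$.

\begin{definition}
A group homomorphism $\nu:(\Q_{>0},\cdot)\to(\R,+)$ is {\it balanced} for $(\xi,\xi')$ if, for every $i$, the multisets $\{\nu(\xi_{ij})\}_{j\neq i}$ and $\{\nu(\xi'_{ij})\}_{j\neq i}$ coincide.
\end{definition}

\begin{lemma}\label{lem:bal}
Every $p$--adic valuation $v_p$ is balanced. If $S_i=S_i'$ for all $i$, then $\log$ is balanced too.
\end{lemma}

\begin{proof}
After the substitution $t_j=1$ for all $j\neq i$, the series $P_S$ becomes
$$P_i(t_i)\prod_{j\neq i}(1-t_i^{\xi_{ij}}).$$
By Lemma \ref{lem:basic}(c), its order of vanishing at a root of unity of order $p^s$ is the number of indices $j$ with $p^s\mid\xi_{ij}$. This proves the first claim. If $P_i=P_i'$, then the two products of binomials agree, and such a product determines its exponents.
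\end{proof}

\section{The tree polynomial}

\subsection{The leading term of $P_S$}
For $K\subset I$ with $|K|\geq2$, and for $k\in I$, set
$$T_K(x):=\sum_{\Gamma}\ \prod_{ij\in \Gamma}\xi_{ij}\ \prod_{i\in K}x_i^{\deg_\Gamma(i)-1},\qquad L_k(x):=\sum_{j\neq k}\xi_{kj}x_j .$$
Here $\Gamma$ runs over the trees with vertex set $K$. The polynomial $T_K$ is homogeneous of degree $|K|-2$.

We write $L_k|_K$ for the form obtained by setting $x_j=0$ for all $j\notin K$, and $\sim$ for equality up to a nonzero constant factor. For example,
\begin{equation}\label{eq:T3}
T_{123}\sim x_1/\xi_{23}+x_2/\xi_{13}+x_3/\xi_{12}.
\end{equation}
Only the trees in which $k$ is a leaf survive the substitution $x_k=0$. Hence, for $|K|\geq 3$,
\begin{equation}\label{eq:leaf}
T_K|_{x_k=0}=L_k|_{K\setminus k}\cdot T_{K\setminus k}.
\end{equation}

\begin{proposition}
After the substitution $t_i=e^{-x_i}$ one has $P_K=T_K+(\mbox{terms of higher degree})$.
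\end{proposition}

\begin{proof}
For $|K|=2$ this is the definition of $\xi_{ij}$. In general, consider the Taylor polynomial of degree $|K|-2$ of $P_K-T_K$. By induction, Theorem \ref{th:D}(b) and \eqref{eq:leaf}, it vanishes on every coordinate hyperplane. Thus it is divisible by $\prod_{i\in K}x_i$, and so it is zero.
\end{proof}

Therefore $T_I=T_I'$. Restricting this identity by means of \eqref{eq:leaf}, we get for every $K$ with $|K|\geq 2$
\begin{equation}\label{eq:star}
T_K\cdot\prod_{k\notin K}L_k|_K=T'_K\cdot\prod_{k\notin K}L'_k|_K .
\end{equation}
The coefficient of $x_i^{r-2}$ in $T_I=T'_I$ gives, for every $i$,
\begin{equation}\label{eq:row}
\prod_{j\neq i}\rho_{ij}=1.
\end{equation}

\subsection{Quadruples and triples}
We call a quadruple $J$ {\it reciprocal} if there is a constant $\kappa$ such that $\xi'_{ij}\xi_{kl}=\kappa$ whenever $J=\{i,j,k,l\}$. In this case
\begin{equation}\label{eq:rec}
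\rho_{ij}=\rho_{kl}=\kappa/(\xi_{ij}\xi_{kl}).
\end{equation}
We call a triple {\it scalene} if $\rho$ takes three different values on it. By \eqref{eq:rec}, every triple of a generic reciprocal quadruple is scalene. Unless stated otherwise, the words generic, tied, tree-like and inverted refer to $\xi$.

\begin{lemma}\label{lem:four}
Let $J$ be a quadruple.

(a) If $T_J\sim T'_J$, then either $\rho$ is constant on $J$, or $J$ is reciprocal.

(b) If $J$ is generic for $\xi$ or for $\xi'$, then $T_J\sim T_J'$.
\end{lemma}

\begin{proof} In this proof all forms are restricted to $J$.

(a) Multiplying $\xi'$ by a positive constant, we may assume that $T_J=T_J'$.

Suppose that $L_k\sim L_k'$ for some $k\in J$. The coefficient of $x_k^2$ in $T_J=T'_J$ shows that $L_k=L_k'$. Then $T_{J\setminus k}=T'_{J\setminus k}$ by \eqref{eq:leaf}. The coefficients of this form determine the remaining three entries, so $\xi=\xi'$ on $J$.

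Otherwise \eqref{eq:leaf} gives $L_k'\sim T_{J\setminus k}$ for every $k\in J$. By \eqref{eq:T3}, the number $\xi'_{kj}\xi_{lm}$, where $J=\{k,j,l,m\}$, is then the same for the three pairs $\{k,j\}$ containing a given $k$. Hence it is the same for all six pairs.

(b) By symmetry we may assume that $J$ is generic for $\xi$. By \eqref{eq:star} it is enough to show that the quadratic form $T_J$ is irreducible over $\C$.

Suppose that it is a product of two linear forms. By \eqref{eq:leaf}, for each $k\in J$ one of them restricts on $x_k=0$ to a nonzero multiple of $L_k$. The same factor occurs for two indices $k,l$. If $i,j$ are the other two indices, then $\xi_{ki}/\xi_{kj}=\xi_{li}/\xi_{lj}$. Thus $J$ is tied, a contradiction.
\end{proof}

\begin{lemma}\label{lem:three}
If $\rho$ is not constant on $\{1,2,3\}$, then for some $k\notin\{1,2,3\}$
$$(\xi_{k1}\xi_{23}:\xi_{k2}\xi_{13}:\xi_{k3}\xi_{12})=(\rho_{23}^{-1}:\rho_{13}^{-1}:\rho_{12}^{-1}).$$
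In particular, every scalene triple is contained in a generic reciprocal quadruple.
\end{lemma}

\begin{proof}
By \eqref{eq:T3} we have $T'_{123}\not\sim T_{123}$. Hence \eqref{eq:star} gives $T'_{123}\sim L_k|_{123}$ for some $k$, and this is the stated proportion. The last claim follows from Lemma \ref{lem:four}.
\end{proof}

\subsection{Twins}
Two indices $i,j$ are {\it twins} if the ratio $y=\xi_{il}/\xi_{jl}$ does not depend on $l\in I\setminus\{i,j\}$.

\begin{lemma}\label{lem:twins}
Let $i,j$ be twins. Then $\rho_{il}=\rho_{jl}$ for all $l\neq i,j$. If moreover $v_p(\rho_{ij})\neq0$, then $v_p(\xi_{il})=v_p(\xi_{jl})$ for all $l\neq i,j$.
\end{lemma}

\begin{proof}
The identity \eqref{eq:star} for $K=\{i,j\}$ gives $\xi'_{il}/\xi'_{jl}=y$, which is the first claim. Set
$$F=\sum_{l\neq i,j}\big(t^{v_p(\xi_{jl})}-t^{v_p(\xi'_{jl})}\big).$$
Since $v_p$ is balanced, both $F$ and $t^{v_p(y)}F$ are equal to $t^{v_p(\xi'_{ij})}-t^{v_p(\xi_{ij})}$. If this binomial is nonzero, then $v_p(y)=0$.
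\end{proof}

\section{The proof of Theorem \ref{th:main}(a)}

In this section $r\geq5$ and every tied quadruple is tree-like. We assume that $\rho\not\equiv1$, and we reach a contradiction in each of two cases.

\subsection{The case without scalene triples}\

\noindent{\bf Step 1.} Let $\rho$ be nonconstant on a triple, say $\rho_{13}=\rho_{23}\neq\rho_{12}$. We claim that $\rho_{12}<\rho_{13}$, and that $1,2$ are twins.

The inequality holds because the quadruple provided by Lemma \ref{lem:three} is not inverted.

Every quadruple $\{1,2,3,l\}$ is tied both for $\xi$ and for $\xi'$. Indeed, otherwise Lemma \ref{lem:four} would make $\rho$ constant on $\{1,2,3\}$, or it would make this triple scalene. Fix $l\notin\{1,2,3\}$ and set
$$a_1=\xi_{l1}\xi_{23},\qquad a_2=\xi_{l2}\xi_{13},\qquad a_3=\xi_{l3}\xi_{12}.$$
By \eqref{eq:star}, the form $L_l|_{123}$ is proportional either to $T'_{123}$ or to some $L'_m|_{123}$ with $m\notin\{1,2,3\}$. In both cases two of the numbers
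\begin{equation}\label{eq:ra}
\rho_{23}a_1,\qquad \rho_{13}a_2,\qquad \rho_{12}a_3
\end{equation}
are equal. Suppose that $a_1\neq a_2$, say $a_1>a_2$. Then $a_2=a_3$, since the quadruple is tree-like. So the sequence \eqref{eq:ra} is strictly decreasing, a contradiction. Thus $a_1=a_2$ for all $l$, which means that $1,2$ are twins.

\smallskip
\noindent{\bf Step 2.} Let $c=\max\rho_{ij}$. By \eqref{eq:row} we have $c>1$, and for every $i$ there is a $j$ with $\rho_{ij}<c$. By Step 1, the relation `$i=j$ or $\rho_{ij}<c$' is an equivalence. It has at least two classes, and each class has at least two elements.

Any two elements of a class $X$ are twins: apply Step 1 with a third index from another class. By Lemma \ref{lem:twins}, $\rho$ takes a single value $\rho_X$ inside $X$. Then \eqref{eq:row} reads
$$\rho_X^{\,|X|-1}\,c^{\,r-|X|}=1.$$
Choose a prime $p$ with $v_p(c)>0$. Then $v_p(\rho_X)\neq0$ for every class $X$. By Lemma \ref{lem:twins}, if $i\notin Y$ then $v_p(\xi_{il})$ is constant as $l$ runs over a class $Y$.

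Now let $X$ be a class of least cardinality and fix $i\in X$. Let $b$ be the largest of the numbers $v_p(\xi'_{il})=v_p(\xi_{il})+v_p(c)$ with $l\notin X$. It is attained on a whole class, so it occurs at least $|X|$ times in $\{v_p(\xi'_{il})\}_{l\neq i}$.

On the other hand, $v_p(\xi_{il})<b$ for $l\notin X$. Hence $b$ occurs at most $|X|-1$ times in $\{v_p(\xi_{il})\}_{l\neq i}$. This contradicts Lemma \ref{lem:bal}.

\subsection{The case with a scalene triple}
By Lemma \ref{lem:three} there is a generic reciprocal quadruple $J=\{1,2,3,4\}$, with constant $\kappa$. We number it in such a way that $\xi_{14}\xi_{23}$ is the smallest product. Then $\rho_{14}>\max\{\rho_{12},\rho_{13}\}$.

\smallskip
\noindent{\bf Step 1.} We say that $k\notin J$ is {\it parallel} to $a\in J$ if, for some $y_k>0$,
$$\xi_{kb}=y_k\,\xi_{ab}\quad\mbox{and}\quad\xi'_{kb}=y_k\,\xi'_{ab}\qquad\mbox{for all } b\in J\setminus a .$$
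We claim that every $k\notin J$ is parallel to exactly one $a\in J$.

Suppose that the four quadruples $J_a=(J\setminus a)\cup k$ are all tied, hence tree-like. Set $\eta_{ab}=\xi_{ab}/(\xi_{ka}\xi_{kb})$. In every triple of $J$ the two smallest values of $\eta$ are then equal. So if $\eta_{ab}$ is the largest value on $J$, then $\eta_{ad}=\eta_{bd}$ for both remaining indices $d$. This makes $J$ tied, which is false.

Thus some $J_a$ is generic. It contains a scalene triple, so by Lemma \ref{lem:four} it is reciprocal, say with constant $\kappa_a$. Comparing the defining relations of $J$ and $J_a$, we see that $k$ is parallel to $a$, with $y_k=\kappa_a/\kappa$.

If $k$ were also parallel to $a'\neq a$, then $\rho_{ad}=\rho_{kd}=\rho_{a'd}$ for $d\in J\setminus\{a,a'\}$. This is impossible, since $\{a,a',d\}$ is scalene.

\smallskip
\noindent{\bf Step 2.} Let $I_a$ consist of $a$, with $y_a=1$, and of all the indices parallel to $a$. The four sets $I_a$ partition $I$.

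If we replace $a$ by some $k\in I_a$, we obtain another generic reciprocal quadruple, and it defines the same partition. Indeed, if an index $l$ moved from the class of $b$ to the class of $b'\neq b$, then $\rho_{bd}=\rho_{ld}=\rho_{b'd}$ for $d\in J\setminus\{a,b,b'\}$, which is again impossible. It follows that
\begin{equation}\label{eq:blocks}
\xi_{kl}=y_ky_l\,\xi_{ab},\qquad \xi'_{kl}=y_ky_l\,\xi'_{ab}\qquad(k\in I_a,\ l\in I_b,\ a\neq b).
\end{equation}

\smallskip
\noindent{\bf Step 3.} Next we compute the entries inside the classes. For $J=\{a,b,d,d'\}$ write
$$\pi_{ab}=\xi_{ab}\xi_{dd'},\qquad \Pi_a=\xi_{ab}\xi_{ad}\xi_{ad'}.$$
By \eqref{eq:star} there is a permutation $k\mapsto k^*$ of $I\setminus J$ with $L_k|_J\sim L'_{k^*}|_J$. Let $k\in I_a$ and $k^*\in I_b$. Then $b\neq a$, since $\rho_{ae}$ is not constant for $e\in J\setminus a$. Therefore
$$\xi_{ka}/\xi_{kd}=\xi'_{ba}/\xi'_{bd}=\xi_{ad'}/\xi_{dd'}.$$
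Together with the symmetric computation for $\xi'$, this gives
\begin{equation}\label{eq:inside}
\xi_{ka}=y_k\,\Pi_a/\pi_{ab},\qquad \xi'_{k^*b}=y_{k^*}\,\Pi'_b/\pi'_{ab}.
\end{equation}

For $e\in J\setminus a$, the products of the quadruple $(J\setminus e)\cup k$ are now in the ratio $1:1:\pi_{ae}/\pi_{ab}$. This quadruple is not inverted, so $\pi_{ab}$ is the smallest product of $J$. That is, $\{a,b\}$ is $\{1,4\}$ or $\{2,3\}$. Since $k\mapsto k^*$ is a bijection,
$$|I_1|=|I_4|=:N,\qquad |I_2|=|I_3|=:N'.$$
As $r\geq 5$, we may assume that $N\geq2$.

Any element of $I_a$ can take the place of $a$ in $J$. So \eqref{eq:inside} gives, for all distinct $k,l\in I_a$,
$$\xi_{kl}=y_ky_l\,\Pi_a/\pi_{14},\qquad \xi'_{kl}=y_ky_l\,\Pi'_a/\pi'_{14}.$$
By these identities and \eqref{eq:blocks}, such $k,l$ are twins, and $\rho_{kl}=\sigma/\rho_{14}$, where $\sigma:=\rho_{12}\rho_{13}$.

\smallskip
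\noindent{\bf Step 4.} Put $m=N+N'-1$. Then \eqref{eq:row} becomes $\sigma^m\rho_{14}=1$. Thus $\rho_{14}=\rho_{23}=\sigma^{-m}$, and $\rho=\sigma^{m+1}$ inside the classes. Moreover $\sigma\neq1$, because $\rho_{14}>\max\{\rho_{12},\rho_{13}\}$.

Choose a prime $p$ with $s:=v_p(\sigma)\neq0$. By Lemma \ref{lem:twins}, the numbers $v_p(\xi_{2l})$ and $v_p(\xi'_{2l})$ depend only on the class of $l\neq2$. Consider the identity
$$\sum_{l\neq2}\big(t^{v_p(\xi_{2l})}-t^{v_p(\xi'_{2l})}\big)=0.$$
The contributions of $I_1$ and $I_4$ are divisible by $N$. Hence, for some integers $\alpha$ and $\beta$,
$$N'\,(t^{\alpha}-t^{\alpha-ms})+(N'-1)\,(t^{\beta}-t^{\beta+(m+1)s})\equiv0\pmod N .$$
The gaps $m|s|$ and $(m+1)|s|$ are nonzero and different, so each binomial has a monomial which does not occur in the other. Thus $N$ divides both $N'$ and $N'-1$. This contradicts $N\geq2$ and ends the proof of part (a).

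\section{Four and five branches}

\subsection{Reciprocal pairs}\label{ss:r4}
Let $r=4$ and suppose that $\rho\not\equiv1$. By Lemma \ref{lem:four}(a) and \eqref{eq:row}, the quadruple $I$ is reciprocal, and $\kappa^3$ is the product of all six numbers $\xi_{ij}$. So $\xi$ determines $\xi'$. Hence at most two completely symmetric semigroups share a Poincar\'e series.

\begin{lemma}\label{lem:AP}
Let $(\xi,\xi')$ be any reciprocal pair of symmetric systems of positive rational numbers on four indices, with $\rho_{12}\rho_{13}\rho_{14}=1$. If $\nu$ is balanced, then one of $\nu(\rho_{12})$, $\nu(\rho_{13})$, $\nu(\rho_{14})$ is zero. Equivalently, the $\nu$--values of the three products form an arithmetic progression in some order.
\end{lemma}

\begin{proof}
Set $e_{ij}=\nu(\rho_{ij})/2$. By \eqref{eq:rec}, the numbers $\nu(\xi_{ij})+e_{ij}$ have the same sum over any two complementary pairs. So there are real numbers $y_i$ with
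$$\nu(\xi_{ij})=y_i+y_j-e_{ij},\qquad \nu(\xi'_{ij})=y_i+y_j+e_{ij}.$$
Since $\nu$ is balanced, $\sum_{j\neq i}\sinh(e_{ij})\exp(y_j)=0$ for all $i$. Thus the matrix with zero diagonal and with entries $\sinh(e_{ij})$ is singular.

Write $a,b,c$ for $e_{12},e_{13},e_{14}$, so that $a+b+c=0$. The eigenvalues of the matrix are
\begin{align*}
\sinh a+\sinh b+\sinh c&=4\sinh(a/2)\sinh(b/2)\sinh(c/2),\\
\sinh a-\sinh b-\sinh c&=4\sinh(a/2)\cosh(b/2)\cosh(c/2),
\end{align*}
and the two cyclic permutations of the second expression. Hence $abc=0$.
\end{proof}

By Lemma \ref{lem:bal} this applies to every $v_p$. If two of the three products were equal, then all their valuations would agree, and we would get $\rho\equiv1$. So the products are distinct.

If $S_i=S_i'$ for all $i$, then the lemma also applies to $\log$, and the products form a geometric progression. Therefore all the statements of Theorem \ref{th:main} about $r=4$ follow from the next proposition.

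\subsection{Geometric progressions}
Here we use that $S$ is closed under addition.

\begin{proposition}\label{prop:GP}
If $r=4$ and the three products form a geometric progression, then $S=S'$.
\end{proposition}

\begin{proof}
Suppose that $\rho\not\equiv 1$. By \ref{ss:r4} we may assume that $\xi_{13}\xi_{24}<\xi_{14}\xi_{23}=\kappa<\xi_{12}\xi_{34}$. Then, for some $\lambda>1$,
$$\rho_{14}=\rho_{23}=1,\qquad \rho_{13}=\rho_{24}=\lambda,\qquad\rho_{12}=\rho_{34}=\lambda^{-1}.$$

\noindent{\bf Step 1.} By reciprocity there are vectors $u,w\in\Z^2_{>0}$, and pairs of coprime positive integers $(m,m')$ and $(n,n')$, such that
\begin{align*}
(\xi_{13},\xi_{23})&=mu, & (\xi'_{14},\xi'_{24})&=m'u,\\
(\xi_{14},\xi_{24})&=nw, & (\xi'_{13},\xi'_{23})&=n'w.
\end{align*}
Note that
\begin{equation}\label{eq:uw}
m'u_1=nw_1=\xi_{14},\qquad u_2/u_1=\lambda\, w_2/w_1,\qquad m'n'=\lambda\, mn.
\end{equation}
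Write $[m](z)=1+z+\dots+z^{m-1}$. The substitution $t_3=t_4=1$ in $P_S=P_{S'}$ gives
$$P_{12}\cdot[m](\bt^u)\cdot[n](\bt^w)=P'_{12}\cdot[m'](\bt^u)\cdot[n'](\bt^w).$$
The pairs are coprime and $u,w$ are not proportional. Hence both $[m'](\bt^u)$ and $[n'](\bt^w)$ divide $P_{12}$.

Call the cosets of $\Z u$ in $\Z^2$ {\it rows}, and the cosets of $\Z w$ {\it columns}. The divisibility means that in each row the points of $M_{12}$ are equally distributed among the $m'$ classes modulo $m'u$. Similarly, in each column they are equally distributed among the $n'$ classes modulo $n'w$.

\smallskip
\noindent{\bf Step 2.} Let $g=\gcd(\xi_{12},u_1,w_1)$. We claim that $\xi_{12}/g\leq m'n'$.

Fix a prime $p$, and let $b,a,a',\alpha$ be the valuations of $\xi_{12},\xi_{13},\xi'_{13},\xi_{14}$ respectively. We have $u_1=\gcd(\xi_{13},\xi_{14})$ and $w_1=\gcd(\xi_{14},\xi'_{13})$. So it is enough to prove
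\begin{equation}\label{eq:val}
\max\{\alpha-a,0\}+\max\{a'-\alpha,0\}\ \geq\ b-\min\{b,a,a',\alpha\}.
\end{equation}
If $v_p(\lambda)\neq0$, then Lemma \ref{lem:bal}, applied to the index $1$, forces $a'=b$. In this case \eqref{eq:val} is clear.

If $v_p(\lambda)=0$, then $a'=a$, and \eqref{eq:val} holds whenever $b\leq\max\{a,\alpha\}$. So suppose that $b>a$. We repeat the argument of Step 1 for the indices $1,4$ and the proportional vectors $(\xi_{13},\xi_{34})$ and $(\xi'_{12},\xi'_{24})$. It shows that $P_{14}(t,1)=(1-t^{\xi_{14}})P_1(t)$ is divisible by
$$(1-t^{\xi'_{12}})\big/(1-t^{\gcd(\xi'_{12},\,\xi_{13})}).$$
Hence it vanishes at the roots of unity of order $p^b$. By Lemma \ref{lem:basic}(c) we get $b\leq\alpha$, which proves the claim.

\smallskip
\noindent{\bf Step 3.} Set $M=M_{12}\cap(\Z u+\Z w)$; it contains $0$. The first coordinates of its points are multiples of $g$, and they are distinct modulo $\xi_{12}$. So $|M|\leq\xi_{12}/g\leq m'n'$.

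On the other hand, each nonempty row of $M$ has at least $m'$ points, and each nonempty column has at least $n'$. Therefore equality holds throughout, and
$$M=\{iu+jw\ :\ i\in A,\ j\in B\},$$
where $A,B\subset\Z_{\geq0}$ are complete residue systems modulo $m'$ and $n'$ respectively, both containing $0$. Moreover, every element of $\Ap(S_1,\xi_{12})$ divisible by $g$ is the first coordinate of a point of $M$.

\smallskip
\noindent{\bf Step 4.} Let $k$ and $l$ be the least positive integers with $km\notin A$ and $ln\notin B$. Write $km=i+qm'$ with $i\in A$ and $q\neq 0$. By \eqref{eq:uw},
\begin{equation}\label{eq:carry}
k\,\xi_{13}=iu_1+q\,\xi_{14}.
\end{equation}

No point of $M$ has first coordinate $k\xi_{13}$. Indeed, such a point $i'u+j'w$ would have $j'>0$, because $km\notin A$. Since $u$ has larger slope than $w$, its second coordinate would be smaller than that of $kmu$. But $kmu\in S_{12}$ by Lemma \ref{lem:basic}(b), and this contradicts maximality.

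If $q<0$, then \eqref{eq:carry} exhibits $k\xi_{13}$ as a summand in $S_1$ of $iu_1\in\Ap(S_1,\xi_{12})$. So $k\xi_{13}$ lies in the Ap\'ery set, and by Step 3 it is the first coordinate of a point of $M$. If $0<q<l$, then $iu+qnw$ is a point of $M$ with first coordinate $k\xi_{13}$. Both cases have just been excluded. Hence $q\geq l$, and
$$km\geq lm'.$$

The permutation $(12)(34)$ of the indices preserves our assumptions, and it interchanges $(u,m,m',A,k)$ with $(w,n,n',B,l)$. Thus $ln\geq kn'$ as well. The two inequalities give $mn\geq m'n'$, which contradicts \eqref{eq:uw}.
\end{proof}

\begin{remark}
The exceptional case is not empty at the level of numbers. Take $\xi_{12}=\xi_{34}=12$, $\xi_{13}=\xi_{24}=45$, $\xi_{14}=\xi_{23}=50$, and $\xi'_{ij}=900/\xi_{ij}$. The two tree polynomials agree, and every $v_p$ is balanced. We do not know whether this pair is realized by two completely symmetric semigroups with the same Poincar\'e series.
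\end{remark}

\subsection{The proof of Theorem \ref{th:main}(b)}
Let $r=5$.

\smallskip
\noindent{\bf Step 1.} We show that $\rho_{zj}$ is independent of $j$ for some index $z$.

If some quadruple $J=I\setminus z$ is generic, then $L_z\sim L'_z$ by Lemma \ref{lem:four}(b) and \eqref{eq:star}, as required. So assume that all the quadruples are tied.

First we find a pair of twins. For $a,b\leq4$ set $\eta_{ab}=\xi_{ab}/(\xi_{5a}\xi_{5b})$. In each triple two values of $\eta$ are equal. Since $\{1,2,3,4\}$ is tied, after renumbering and after multiplying $\eta$ by a constant we have
$$\eta_{24}=1,\qquad\eta_{14}=y,\qquad\eta_{23}=y',\qquad\eta_{13}=yy'.$$
If $y=1$ then $1,2$ are twins, and if $y'=1$ then $3,4$ are twins. Otherwise
$$\eta_{12}\in\{yy',y'\}\cap\{y,1\},\qquad \eta_{34}\in\{yy',y\}\cap\{y',1\}.$$
This leaves two possibilities. Either $y=y'=\eta_{12}=\eta_{34}$, and $1,3$ are twins; or $yy'=1=\eta_{12}=\eta_{34}$, and $1,4$ are twins.

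Renumber the indices so that $1,2$ are twins. Since $\{1,3,4,5\}$ is tied, two of the indices $3,4,5$ are twins as well, say $4,5$.

By \eqref{eq:star}, the three-element multisets $\{\xi_{1l}/\xi_{3l}\}_{l=2,4,5}$ and $\{\xi'_{1l}/\xi'_{3l}\}_{l=2,4,5}$ coincide. In each of them the entries with $l=4$ and $l=5$ are equal. The repeated values must agree, so $\rho_{14}=\rho_{34}$. Symmetrically, $\rho_{14}=\rho_{13}$. By Lemma \ref{lem:twins} we can take $z=3$.

\smallskip
\noindent{\bf Step 2.} By \eqref{eq:row} we have $\xi_{zj}=\xi'_{zj}$ for all $j$. Set $J=I\setminus z$. Then $P_J=P'_J$ by Theorem \ref{th:D}(b).

Suppose that $\rho\not\equiv1$ on $J$. By \ref{ss:r4} the quadruple $J$ is reciprocal. So is the pair
$$\eta_{ab}=\xi_{ab}/(\xi_{za}\xi_{zb}),\qquad \eta'_{ab}=\xi'_{ab}/(\xi_{za}\xi_{zb})\qquad (a,b\in J).$$
The identities \eqref{eq:star} for $K=\{a,z\}$ say that $\log$ is balanced for $(\eta,\eta')$. By Lemma \ref{lem:AP} the three products of $J$ form a geometric progression. This contradicts Proposition \ref{prop:GP}, applied to $S_J$ and $S'_J$. Hence $\rho\equiv1$ and $S=S'$. \qed

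\end{document}
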